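\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Prog}{\mathcal{P}}
\newcommand{\spec}{\varphi}
\newcommand{\zug}[1]{\langle#1\rangle}
\newcommand{\gelex}{\geq_{\mathrm{lex}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{xmpl}[theorem]{Example}
\newenvironment{example}{\begin{xmpl}\rm}{\hfill$\square$\end{xmpl}}

\title{An Elementary Solution to\\ Synthesis with Guided Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em synthesis with guided environments} (SGE), a system that sees only some of its inputs leaves some of its outputs to the environment, and sends it programs that compute them. Kupferman and Leshkowitz proved that SGE for LTL is 2EXPTIME-complete, and can be solved in time doubly exponential in the specification and exponential in the memory of the environment. Their upper bound invokes a nonemptiness test for universal co-B\"uchi tree automata, whose correctness rests on the determinization of B\"uchi automata.

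We give a short proof of the same theorem, with the same running time. The only result that our upper bound assumes is the translation of LTL to B\"uchi word automata. Determinization, tree automata, and the theory of infinite games are replaced by one argument about a cycle in a finite graph.
\end{abstract}

\section{Introduction}
\label{intro}
\IEEEPARstart{A}{synthesis} algorithm receives a formula $\spec$ of linear temporal logic (LTL) and looks for a finite-state system that satisfies $\spec$ whatever inputs it is given \cite{PR89}. Kupferman and Leshkowitz \cite{KL25} introduced {\em synthesis with guided environments} (SGE). There, some input signals are {\em hidden\/} from the system, and some output signals are {\em guided}: the environment computes them by running programs that the system supplies. A program may read the hidden signals, and may use a memory with $k$ states. The main theorem of \cite{KL25} says that SGE is 2EXPTIME-complete, and is solvable in time doubly exponential in $|\spec|$ and exponential in $k$.

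Hardness is inherited from ordinary synthesis \cite{Ros92}, so the work lies in the upper bound. The proof in \cite{KL25} reduces SGE to the nonemptiness of a universal co-B\"uchi tree automaton. It then applies the procedure of Kupferman and Vardi \cite{KV05}, which produces a nondeterministic B\"uchi tree automaton, and finally solves a B\"uchi game. The reduction is short, and the difficulty is inside \cite{KV05}. In addition to ranking run graphs and removing alternation, that procedure needs a {\em small-model theorem}: if a universal co-B\"uchi automaton with $n$ states is realizable, then a transducer with $2^{O(n\log n)}$ states realizes it. This theorem is in turn derived from Safra's determinization \cite{Saf88} and from the existence of small witnesses for nondeterministic tree automata (see the account in \cite{Pit07}).

Two lines of research have simplified parts of this route. The first concerns the algorithm. Schewe and Finkbeiner \cite{SF07} and Filiot, Jin, and Raskin \cite{FJR09} count visits to rejecting states, which leaves only a safety condition. Their bound on the counters, however, again comes from determinization. The second concerns determinization itself \cite{Pit07,Sch09,FKVW15,LP19}. It leads to deterministic parity automata, after which one still needs the theory of parity games \cite{EJ91}. Direct translations of LTL to deterministic automata \cite{EKS20} do not by themselves help: these automata are already doubly exponential, and hiding signals makes them branch again.

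We prove the small-model theorem directly. A transducer that realizes the automaton, however large, assigns a number to each state of the automaton at each moment, namely how many rejecting visits may still follow. We keep these numbers in a list, and identify situations that differ only by an order-preserving renaming of the numbers. From each class we keep a situation whose list is lexicographically least. Three monotonicity observations then show that the resulting small transducer has no rejecting cycle. Given this bound, SGE is solved by repeatedly removing elements from a finite set.

Several ingredients are borrowed. The product of the specification with the memory is that of \cite{KL25}, and the counters and the removal algorithm are variants of those in \cite{SF07,FJR09}. We include their short proofs. Ordering objects by age, and arguing that a position in such an order stabilizes, is familiar from determinization \cite{Pit07,Sch09,EKRS17}. The closest construction is that of L\"oding and Pirogov \cite{LP19}: our classes have essentially the shape of their ranked slices, and our list update resembles their pruning step. Choosing least annotations is the idea behind proofs of memoryless determinacy \cite{EJ91}, and Kozen \cite{Koz88} uses ordinal annotations to make models of the $\mu$-calculus finite.

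What we believe to be new is the use of the list on the numbers of a given solution, together with the choice of least representatives. This is also the source of the saving. A deterministic automaton has to compute an order on the states from the word it reads, two language inclusions have to be proved, and a game has to be solved afterwards. Here the solution supplies the order, and a single implication has to be checked.

\section{Preliminaries}
\label{prelim}

Let $X$ and $Y$ be finite nonempty alphabets. An {\em $(X,Y)$-transducer\/} $\T=\zug{S,s_0,\delta,\tau}$ has a finite set $S$ of states, an initial state $s_0$, and functions $\delta:S\times X\to S$ and $\tau:S\times X\to Y$. Its {\em trace\/} on $x_1x_2\cdots\in X^\omega$ is the word $\zug{x_1,y_1}\zug{x_2,y_2}\cdots$, where $y_j=\tau(s_{j-1},x_j)$ and $s_j=\delta(s_{j-1},x_j)$.

We recall the model of \cite{KL25}. The signals form four disjoint sets: visible inputs $V$, hidden inputs $H$, controlled outputs $C$, and guided outputs $G$. The environment has a set $M$ of $k$ memories, one of which, $m_0$, is initial. A {\em program\/} is a function $p:M\times 2^H\to M\times 2^G$, and $\Prog$ is the set of all programs. A {\em transducer with a guided environment\/} (TGE) with memory $k$ is a $(2^V,2^C\times\Prog)$-transducer. A word $w=\zug{v_1,c_1,p_1}\zug{v_2,c_2,p_2}\cdots$ and a sequence $w_H=h_1h_2\cdots\in(2^H)^\omega$ determine a {\em computation\/} $w\circ w_H$. Its $j$-th letter is $v_j\cup h_j\cup c_j\cup g_j$, where $\zug{m_j,g_j}=p_j(m_{j-1},h_j)$. The TGE {\em $(V,H,C,G)$-realizes\/} an LTL formula $\spec$ if $w\circ w_H$ satisfies $\spec$ for all its traces $w$ and all $w_H$.

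The {\em SGE problem\/} asks, given $\spec$, the four sets, and $k\geq 1$, whether such a TGE exists, and asks for one if so. We assume that every signal occurs in $\spec$, as other inputs can be fixed to false and other outputs can be dropped.

A {\em universal co-B\"uchi word automaton\/} (UCW) $\U=\zug{\Sigma,Q,q_0,\eta,\alpha}$ has an alphabet $\Sigma$, a finite set $Q$ of states, an initial state $q_0$, a function $\eta:Q\times\Sigma\to 2^Q$, and a set $\alpha\subseteq Q$ of {\em rejecting\/} states. A {\em run\/} on $\sigma_1\sigma_2\cdots$ is an infinite sequence $q_0q_1\cdots$ with $q_j\in\eta(q_{j-1},\sigma_j)$ for all $j\geq 1$. A word is accepted if no run on it visits $\alpha$ infinitely often. When $\Sigma=X\times Y$, an $(X,Y)$-transducer $\T$ {\em realizes\/} $\U$ if $\U$ accepts all its traces.

The {\em product\/} $\T\times\U$ is the graph on $S\times Q$ with an edge from $\zug{s,q}$ to $\zug{\delta(s,x),q'}$ for all $x\in X$ and $q'\in\eta(q,\zug{x,\tau(s,x)})$. A vertex is {\em rejecting\/} if it is in $S\times\alpha$, and {\em reachable\/} if a path from $\zug{s_0,q_0}$ leads to it. The infinite paths from $\zug{s_0,q_0}$ describe the runs of $\U$ on the traces of $\T$. As the graph is finite, $\T$ realizes $\U$ iff no reachable cycle contains a rejecting vertex.

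We assume two classical results, both of which are also assumed in \cite{KL25}. In the first, the UCW is the nondeterministic B\"uchi automaton for $\neg\spec$, read universally. The second serves only for hardness.

\begin{theorem}\cite{VW94}
\label{ltl}
For every LTL formula $\spec$, a UCW with $2^{O(|\spec|)}$ states that accepts exactly the computations satisfying $\spec$ can be constructed in time $2^{O(|\spec|)}$.
\end{theorem}

\begin{theorem}\cite{Ros92}
\label{hard}
It is 2EXPTIME-hard to decide, given an LTL formula over disjoint sets $I$ and $O$ of signals, whether there is a $(2^I,2^O)$-transducer all of whose traces satisfy it.
\end{theorem}

\section{On the Size of Realizing Transducers}
\label{size}

Throughout this section, $\U=\zug{X\times Y,Q,q_0,\eta,\alpha}$ is a UCW with $n$ states. We first express its realizability by inequalities between numbers, and then use the numbers to construct a small transducer.

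\subsection{Certificates}

A {\em ranking\/} is a function $f:Q\to\mathbb{N}\cup\{\infty\}$, and its finite values are its {\em ranks}. Intuitively, $f(q)$ bounds the number of visits to $\alpha$ that a run in state $q$ may still make. A {\em reply\/} of $f$ to $x\in X$ is a pair $\zug{y,f'}$ of a letter $y\in Y$ and a ranking $f'$ such that whenever $f(q)$ is finite and $q'\in\eta(q,\zug{x,y})$, we have
\begin{equation}
\label{reply}
f'(q')\leq f(q),\quad\text{with strict inequality if } q\in\alpha.
\end{equation}
A set $F$ of rankings is {\em closed\/} if every $f\in F$ has, to every $x\in X$, a reply $\zug{y,f'}$ with $f'\in F$. A {\em certificate\/} is a finite closed set that contains a ranking $f_0$ for which $f_0(q_0)$ is finite.

\begin{proposition}
\label{cert}
The following hold.
\begin{enumerate}
\item If $F$ is a certificate, then a transducer with state space $F$ realizes $\U$.
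\item If a transducer with $N$ states realizes $\U$, then there is a certificate all of whose ranks are at most $nN$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
For the first claim, start in $f_0$. In state $f$ and on input $x$, take a fixed reply $\zug{y,f'}$ with $f'\in F$, output $y$, and move to $f'$. By (\ref{reply}), every run on a trace visits $\alpha$ at most $f_0(q_0)$ times.

For the second claim, let $\T=\zug{S,s_0,\delta,\tau}$ be the transducer. If $\zug{s,q}$ is reachable in $\T\times\U$, let $f_s(q)$ be the largest number of visits to rejecting vertices on a finite path that starts in $\zug{s,q}$. No such path repeats a rejecting vertex, so $f_s(q)\leq nN$. If $\zug{s,q}$ is not reachable, let $f_s(q)=\infty$. A path from a successor of $\zug{s,q}$ can be prefixed by $\zug{s,q}$, and so $\zug{\tau(s,x),f_{\delta(s,x)}}$ is a reply of $f_s$ to $x$. Since $f_{s_0}(q_0)$ is finite, $\{f_s:s\in S\}$ is a certificate.
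\end{IEEEproof}

\subsection{From a certificate to a small transducer}

The ranks in a certificate may be huge, but there are few ways in which $n$ ranks can be ordered. We would therefore like to keep one ranking for each order. The obstacle is that replacing a ranking by another one with the same order may raise some ranks. We overcome it by listing the ranks from oldest to youngest, and letting a rank rise only when an older one falls.

\begin{theorem}
\label{small}
If there is a certificate, then a transducer with at most $(n+1)^n\,n!$ states realizes $\U$.
\end{theorem}

\begin{IEEEproof}
Let $F$ be a certificate. A {\em record\/} is a pair $\zug{f,\ell}$, where $f\in F$ and $\ell$ lists the ranks of $f$ in some order, each exactly once. Two records are {\em similar\/} if an increasing bijection between their sets of ranks, extended to fix $\infty$, turns the ranking and the list of one into those of the other. By renaming the ranks as $1,\ldots,r$, we can describe a similarity class by a function $Q\to\{1,\ldots,n,\infty\}$ and a permutation of its $r\leq n$ finite values. So there are at most $(n+1)^n\,n!$ classes. In each class, choose as {\em representative\/} a record whose list is lexicographically least.

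The states of our transducer $\T$ are the representatives. The initial state represents some record with the ranking $f_0$. In state $\zug{f,\ell}$ and on input $x$, the transducer takes a fixed reply $\zug{y,f'}$ of $f$ to $x$ with $f'\in F$, and outputs $y$. It moves to the representative of $\zug{f',\ell'}$, where $\ell'$ is obtained from $\ell$ as follows.
\begin{itemize}
\item {\em Round\/} each entry down to the largest rank of $f'$ that does not exceed it.
\item {\em Delete\/} the entries for which there is no such rank, and the entries that now repeat an earlier one.
\item {\em Append\/} the missing ranks of $f'$, say in increasing order.
\end{itemize}

By (\ref{reply}), and since renaming keeps finite values finite, $f(q)$ is finite in every reachable vertex $\zug{\zug{f,\ell},q}$ of $\T\times\U$. Suppose that some reachable cycle contains a rejecting vertex. Let its vertices be $\zug{\zug{f_t,\ell_t},q_t}$, for $t=1,\ldots,L$, with indices read cyclically. Let $\zug{f'_t,\ell'_t}$ be the record computed in step $t$, and let $\rho_t$ be the increasing bijection that turns it into its representative $\zug{f_{t+1},\ell_{t+1}}$. Put $a_t=f_t(q_t)$ and $a'_t=f'_t(q_{t+1})$. Then,
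\begin{equation}
\label{step}
a'_t\leq a_t \ \text{ (strictly if $q_t\in\alpha$)},\quad\text{and}\quad a_{t+1}=\rho_t(a'_t).
\end{equation}
Call $j\geq 0$ {\em stable\/} if, for every $t$, the list $\ell_t$ has at least $j$ entries and none of the first $j$ is deleted in step $t$. As $0$ is stable, there is a largest stable number $d\leq n$. We reach a contradiction by finding a larger one.

First, the first $d$ entries never change. Indeed, writing $\ell[d]$ for the prefix of $\ell$ of length $d$, we have
\[
\ell_t[d]\ \gelex\ \ell'_t[d]\ \gelex\ \ell_{t+1}[d].
\]
The left inequality holds because these entries are only rounded down, and the right one by the choice of representatives. Around a cycle, all these inequalities must be equalities. We call the $d$ entries of this common prefix {\em anchors}. Every $\rho_t$ maps $\ell'_t[d]$ to $\ell_{t+1}[d]$, and so it fixes every anchor.

Second, among the anchors and $\infty$, let $z$ be the least element with $z\geq\min_t a_t$. Every $\rho_t$ is increasing and fixes $z$. Hence, by (\ref{step}), $a_t\leq z$ implies $a_{t+1}\leq z$, and so $a_t\leq z$ for all $t$. For the same reason, $a_{t+1}<z$ whenever $q_t\in\alpha$ or $a_t<z$. As the cycle visits $\alpha$, we get $a_t<z$ for all $t$. Thus, the interval $[a_t,z)$ contains an entry of $\ell_t$, namely $a_t$, and by the choice of $z$ it contains no anchor. Let $j_t$ be the first position in $\ell_t$ whose entry lies in $[a_t,z)$. Then, $j_t>d$.

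Third, consider what step $t$ does to this entry. Since $a'_t$ is a rank of $f'_t$ and $a'_t\leq a_t$, the entry is rounded to some $b\in[a'_t,z)$. Let $e_t$ be the number of deleted entries among the first $j_t$. The first occurrence of $b$ is not deleted, so the position of $b$ in $\ell'_t$ is at most $j_t-e_t$. In $\ell_{t+1}$, that position holds $\rho_t(b)$, which lies in $[a_{t+1},z)$. Therefore,
\[
j_{t+1}\leq j_t-e_t .
\]
Around a cycle, this forces all the $e_t$ to be $0$ and all the $j_t$ to be equal. Their common value is then stable and larger than $d$, a contradiction. Hence, $\T$ realizes $\U$.
\end{IEEEproof}

\begin{example}
{\bf [Updating a list]}
Let $\ell=(9,4,7,2)$, and let the ranks of $f'$ be $3$, $4$, and $8$. The entry $9$ is rounded to $8$, and $4$ stays. The entry $7$ is rounded to $4$ and deleted as a repetition, and $2$ is deleted as it cannot be rounded. Appending $3$ gives $\ell'=(8,4,3)$. The representative of $\zug{f',\ell'}$ might have the list $(6,5,1)$. The second entry has then risen, which is possible only because the first one has fallen.
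\end{example}

\section{Solving the SGE Problem}
\label{solution}

Theorem~\ref{small} tells us how large the ranks in a certificate need to be. This is its only role, and the algorithm never constructs a record.

\begin{theorem}
\label{alg}
Given a UCW $\U$ with $n$ states over $X\times Y$, we can decide whether some transducer realizes $\U$, and construct one if so, in time polynomial in $|X|$, $|Y|$, and $(n+1)^{n^2}$.
\end{theorem}

\begin{IEEEproof}
Let $B=n(n+1)^n\,n!$, and let $R$ be the set of rankings all of whose ranks are at most $B$. Thus, $|R|=(B+2)^n=(n+1)^{O(n^2)}$. If $\U$ is realizable, then applying Proposition~\ref{cert}(2), Theorem~\ref{small}, and Proposition~\ref{cert}(2) again gives a certificate contained in $R$.

Start with $F=R$. As long as some $f\in F$ has, to some $x\in X$, no reply $\zug{y,f'}$ with $f'\in F$, remove $f$ from $F$. This takes time polynomial in $|X|$, $|Y|$, and $|R|$. The final set $F$ is closed, and no member of a closed subset of $R$ is ever removed. So if $\U$ is realizable, then $F$ contains a ranking that is finite on $q_0$. Conversely, if $F$ contains such a ranking, then $F$ is a certificate, and Proposition~\ref{cert}(1) turns it into a transducer that realizes $\U$.
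\end{IEEEproof}

The main theorem of \cite{KL25} follows by letting the automaton keep track of the memory and branch over the hidden signals.

\begin{theorem}
\label{main}
SGE for LTL is 2EXPTIME-complete. We can decide whether a TGE with memory $k$ that $(V,H,C,G)$-realizes $\spec$ exists, and construct one if so, in time
\[
2^{\,k^2\log(k+1)\cdot 2^{O(|\spec|)}},
\]
which is doubly exponential in $|\spec|$ and exponential in $k$.
\end{theorem}

\begin{IEEEproof}
When $H=G=\emptyset$ and $k=1$, there is only one program, and a TGE is a $(2^V,2^C)$-transducer. So hardness follows from Theorem~\ref{hard}.

For the upper bound, let $\U_\spec=\zug{\Sigma,Q,q_0,\eta,\alpha}$ be the UCW from Theorem~\ref{ltl}, and put $X=2^V$ and $Y=2^C\times\Prog$. Define
\[
\U=\zug{X\times Y,\ Q\times M,\ \zug{q_0,m_0},\ \eta',\ \alpha\times M},
\]
where $\zug{q',m'}\in\eta'(\zug{q,m},\zug{v,c,p})$ iff there are $h\in 2^H$ and $g\in 2^G$ with
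\[
p(m,h)=\zug{m',g}\quad\text{and}\quad q'\in\eta(q,v\cup h\cup c\cup g).
\]
Consider a word $w\in(X\times Y)^\omega$. A run of $\U_\spec$ on $w\circ w_H$, paired with the memories $m_0m_1\cdots$ of this computation, is a run of $\U$ on $w$. Every run of $\U$ on $w$ arises in this way, as choosing a witness $h$ for each of its steps gives a suitable $w_H$. Hence, $\U$ accepts $w$ iff $w\circ w_H$ satisfies $\spec$ for all $w_H$. The transducers that realize $\U$ are thus exactly the TGEs with memory $k$ that $(V,H,C,G)$-realize $\spec$.

We apply Theorem~\ref{alg} with $n=k\cdot 2^{O(|\spec|)}$, $|X|=2^{|V|}$, and $|Y|=2^{|C|}(k\,2^{|G|})^{k\,2^{|H|}}$. There are at most $|\spec|$ signals, so each of $|X|$, $|Y|$, and $(n+1)^{n^2}$ is within the stated bound, and so is every fixed polynomial in them. The bound is doubly exponential in the length of the input even when $k$ is written in binary.
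\end{IEEEproof}

\section{Discussion}

We derived the upper bound for SGE from the translation of LTL to B\"uchi automata alone. We close with two comments on the scope of the argument.

\vspace{2mm}
{\bf The bounds.}
The gain is in the proof. The running time is the one obtained in \cite{KL25}, and the bound in Theorem~\ref{small} is within a constant factor of the $2n^nn!$ states of Piterman's deterministic automata \cite{Pit07}. A bound of the form $2^{O(n)}$ is not possible for general universal co-B\"uchi automata \cite{KP09}.

\vspace{2mm}
{\bf Other settings.}
Section~\ref{size} does not mention guidance. It therefore also supplies, without determinization, a bound of the kind that makes the algorithms of \cite{SF07,FJR09} complete for ordinary LTL synthesis. We have not considered the further results of \cite{KL25} on unbounded memory and on branching-time specifications.

\end{document}
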